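\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rist}{\operatorname{Rist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Nonembeddability of groups with many commuting subgroups\\ into superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cornulier, Tessera and Valette conjectured that a finitely generated group whose word metric embeds bi-Lipschitzly into Hilbert space is virtually abelian. We find algebraic restrictions on every finitely generated group that embeds into some superreflexive Banach space. Its FC-center is finitely generated and contains all abelian normal subgroups, and a conjugation-invariant family of pairwise commuting subgroups has only a bounded number of members that are nonabelian modulo the FC-center. This proves the conjecture, for all superreflexive targets, for all weakly branch groups and all permutational wreath products over infinite sets. When the target is Hilbert space we also prove it for all left-orderable groups and for Nekrashevych's simple groups of intermediate growth. The conjecture in full generality is not settled here.
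\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$. Write $|g|$ for the word length, $d_W(x,y)=|x^{-1}y|$ for the word metric, and $B_R=\{g\in G:|g|\le R\}$. We say that $G$ \emph{embeds} into a Banach space $X$ with distortion $D$ if some $f:G\to X$ satisfies
\begin{equation}\label{eq:embed}
\forall x,y\in G,\qquad \frac{d_W(x,y)}{D}\le\|f(x)-f(y)\|\le d_W(x,y).
\end{equation}
The space $X$ is \emph{superreflexive} if it can be renormed to be uniformly convex. A quasi-isometric embedding $f$ into such a space gives the bi-Lipschitz embedding $x\mapsto(f(x),\delta_x)$ into $X\oplus_2\ell_2(G)$, so the two notions need not be distinguished.

Suppose that $G$ acts faithfully on a rooted tree in which every vertex has at least two children. For a vertex $v$, let $\rist(v)$ consist of the elements that move only descendants of $v$. The group is \emph{weakly branch} if it has such an action with $\rist(v)\ne\{e\}$ for all $v$. (Transitivity on levels is usually required as well, but we will not use it.) The \emph{FC-center} $\Delta(G)$ is the normal subgroup of elements with finite conjugacy class.

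Our first result is the following.

\begin{theorem}\label{thm:classes}
A finitely generated group does not embed into any superreflexive Banach space if it is
\begin{enumerate}
\item weakly branch; or
\item a permutational wreath product $F\wr_\Sigma H=\left(\bigoplus_\Sigma F\right)\rtimes H$ with $F\neq\{e\}$ and $\Sigma$ infinite; or
\item a group whose FC-center, or one of whose abelian normal subgroups, is not finitely generated.
\end{enumerate}
\end{theorem}

Cornulier, Tessera and Valette~\cite[Conj.~1]{CTV} conjectured that only virtually abelian groups embed into Hilbert space, and they proved this for groups with Shalom's property $H_{FD}$. The same question is natural for all superreflexive targets. Nonamenable groups are excluded by the theorems of Bourgain~\cite{Bou} and Benjamini--Schramm~\cite{BS}. The Heisenberg group was excluded in~\cite{LeeN,CK}. Austin, Naor and Tessera~\cite{ANT} gave a quantitative proof by means of cocycles, and sharp rates were obtained in~\cite{LN} and, for all groups of polynomial growth, in~\cite{Ryo}. Polycyclic and related solvable groups are treated in~\cite{CT}.

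Much less is known for groups of intermediate growth. Bartholdi and Erschler~\cite{BE2} constructed particular ones that embed very badly. An embedding into Hilbert space forces the random walk to be diffusive~\cite{NP08}, which rules out the first Grigorchuk group (see~\cite{Gou}). That method needs a speed estimate for each group, and it is open whether a group of intermediate growth can be diffusive~\cite{EZ}. It also gives very little for $L_p$ with $p$ close to $1$. Theorem~\ref{thm:classes} needs no estimate on the group. It applies to the Grigorchuk and Gupta--Sidki groups and to all other branch groups~\cite{BGS}, to the wreath products of intermediate growth in~\cite{BE1}, and to the groups of oscillating growth in~\cite{KP}.

Theorem~\ref{thm:classes} follows from a structure theorem for arbitrary embeddable groups.

\begin{theorem}\label{thm:main}
Suppose that $G$ embeds into a superreflexive space $X$ with distortion $D$.
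\begin{enumerate}
\item $\Delta(G)$ is finitely generated, hence virtually abelian, and it contains every abelian normal subgroup of $G$.
\item There is $n_0=n_0(X,D,|S|)$ with the following property. Let $\mathcal F$ be a conjugation-invariant set of subgroups of $G$ such that any two distinct members commute elementwise. Then $[N,N]\le\Delta(G)$ for all but at most $n_0$ members $N\in\mathcal F$.
\end{enumerate}
\end{theorem}

The members of $\mathcal F$ may be infinitely generated or locally finite, and together they may generate a subgroup of infinite index. Nothing is assumed about the length of a product of commuting elements. In particular $G$ is not known to contain Hamming cubes, which are the usual way of turning commutation into nonembeddability.

As in~\cite{ANT}, we first replace $f$ by a $1$-cocycle $b$. In~\cite[Sec.~2]{ANT} the mean ergodic theorem shows that a Heisenberg cocycle is sublinear away from the vectors fixed by the center. Our groups typically have no center. We average instead over two commuting subgroups, placed at the two ends of a long segment on which the cocycle is almost straight. This shows that the part of $b$ on which both subgroups act nontrivially is sublinear on all of $G$ (Proposition~\ref{prop:sub}). Earlier results on commuting subgroups~\cite{Sha,BRS} control the restriction of a cocycle to those subgroups, which does not suffice here.

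Applied to a random splitting of $\mathcal F$, Proposition~\ref{prop:sub} shows that long elements of different members of $\mathcal F$ move in independent directions. Any combination of these directions must be reachable efficiently by a word in $S$. This forces the finitely many vectors $b(s)$, $s\in S$, to carry definite mass on many disjoint parts of $\mathcal F$, contradicting uniform convexity. The last step is modeled on the permutation group case of Green's theorem on the width of transitive sets~\cite{Gre}. Random products of commuting projections also appear in Pisier's work on $K$-convexity~\cite{Pis82}.

\subsection{Just-infinite groups}

An infinite group is \emph{just-infinite} if all its proper quotients are finite. It is \emph{hereditarily just-infinite} if it is residually finite and all its finite-index subgroups are just-infinite. Finitely generated just-infinite groups fall into three types, and Theorem~\ref{thm:classes} disposes of one of them.

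\begin{corollary}\label{cor:ji}
If a finitely generated just-infinite group that is not virtually abelian embeds into a superreflexive space $X$, then so does a finitely generated simple or hereditarily just-infinite group that is not virtually abelian.
\end{corollary}

We do not know how to treat these two remaining types in general.

\subsection{Hilbert space targets}

In Hilbert space we can go further by combining Markov convexity with Green's theorem, which depends on the classification of finite simple groups.

\begin{theorem}\label{thm:hilbert}
If $G$ embeds into Hilbert space with distortion $D$, then every virtually nilpotent quotient of $G$ is virtually $\Z^d$, with $d$ bounded in terms of $D$ and $|S|$. If moreover $G$ is left-orderable, then $G$ is virtually abelian.
\end{theorem}

To state the last result, suppose that $S$ consists of involutions and that $G$ has a Schreier graph $\Gamma$ on $\{0,1,2,\ldots\}$ in which each generator moves each vertex by at most $1$. Let $S_0$ be the set of generators fixing $0$, and let $S_1,\ldots,S_k$ be nonempty subsets of $S_0$. Form a line $\Lambda_i$ from two copies of $\Gamma$, replacing the loops at $0$ with labels in $S_i$ by edges between the two origins. Consider the following conditions.
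\begin{itemize}
\item[(N1)] Every finite segment of every $\Lambda_i$ occurs, as a labeled graph, in $\Gamma$.
\item[(N2)] Every word in $S_0$ has an even number of letters from $S_i$ for some $i\in\{1,\ldots,k\}$.
\end{itemize}
They hold for Nekrashevych's fragmentations of minimal dihedral actions with a purely non-Hausdorff singularity; see~\cite{Nek} and~\cite[Sec.~3]{BNZ}. One such group has a simple subgroup of finite index and intermediate growth.

\begin{proposition}\label{prop:nek}
A group satisfying {\rm(N1)} and {\rm(N2)} does not embed into Hilbert space.
\end{proposition}

The proof is a short combination of the traverse counting of~\cite{Nek,BNZ} with the speed bound of~\cite{NP08}.

\section{Reduction to cocycles}\label{sec:reduce}

We start with a routine coarse differentiation lemma. Theorem~\ref{thm:main} only needs its consequence that $G$ is amenable, which is also given by~\cite{Bou,BS}.

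\begin{lemma}\label{lem:growth}
If $G$ embeds into a superreflexive space, then $G$ has subexponential growth.
\end{lemma}

\begin{proof}
By~\cite{Pis75} we may assume that, for some $p\ge2$ and $K>0$, all $u,v\in X$ satisfy
\begin{equation}\label{eq:pconvex}
\left\|\frac{u+v}2\right\|^p+\frac1{(2K)^p}\|u-v\|^p\le\frac{\|u\|^p+\|v\|^p}2 .
\end{equation}
Let $f$ satisfy~\eqref{eq:embed}, and suppose that $h=\lim_R R^{-1}\log|B_R|$ is positive. Then $|B_r|\le Ce^{1.1hr}$ for some $C\ge 1$ and all $r\ge0$. Fix $m$ with $2DK/m^{1/p}\le1/4$, and let $R=2^mL$ with $L\in\mathbb N$.

For $g\in B_R$ choose a path $e=x_0,\ldots,x_R=g$ with steps of length at most $1$. For $0\le j\le m$ and $r=2^jL$, consider the mean over $i$ of $\|f(x_{ir})-f(x_{(i-1)r})\|^p/r^p$. These $m+1$ means lie in $[0,1]$, and~\eqref{eq:pconvex} bounds their successive differences from below. Hence there is $j<m$ such that, with $r=2^jL$ and $y_i=x_{ir}$, the integers
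$$\rho_i=\left\lceil\|f(y_{2i})-2f(y_{2i-1})+f(y_{2i-2})\|\right\rceil\le R\qquad(1\le i\le R/2r)$$
have sum at most $KR/m^{1/p}+2^m$.

Given $j$, $(\rho_i)$ and $y_{2i-2}$, there are $|B_r|$ choices for $y_{2i-1}$. The choices for $y_{2i}$ then form a set of diameter at most $2D\rho_i$. Therefore
$$|B_R|\le m\big(C(R+1)\big)^{2^m}\exp\left(1.1h\left(\frac R2+\frac R4+2^{m+1}D\right)\right).$$
Letting $L\to\infty$ gives $h\le0.825h$, a contradiction.
\end{proof}

From now on $f$ satisfies~\eqref{eq:embed} and $X$ is superreflexive. After renorming, $X$ is both uniformly convex and uniformly smooth~\cite[App.~A]{BL}. We use the construction of~\cite[Thm.~9.1]{NP11}. Take a right F\o lner sequence $(\Phi_n)$ in $G$ and a free ultrafilter $\mathcal U$. Let $Y$ be the Hausdorff completion of $\ell_\infty(G,X)$ for the seminorm
$$\|\psi\|^2=\lim_{n\to\mathcal U}\frac1{|\Phi_n|}\sum_{z\in\Phi_n}\|\psi(z)\|^2 .$$
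Put $\pi(g)\psi(z)=\psi(zg)$ and $b(g)(z)=f(zg)-f(z)$. Then $\pi$ is a representation by linear isometries, $b(gh)=b(g)+\pi(g)b(h)$, and
\begin{equation}\label{eq:b}
|g|/D\le\|b(g)\|\le|g|.
\end{equation}
The space $Y$ is a subspace of an ultrapower of $\ell_2(X)$. Hence $Y$ and $Y^*$ are uniformly convex, with moduli depending only on $X$. If $X$ is a Hilbert space then so is $Y$.

Every subgroup $N\le G$ is amenable. By the mean ergodic theorem, the F\o lner averages of $\pi|_N$ converge strongly to an operator $E_N$ of norm at most $1$. This is the projection onto the $N$-fixed vectors along the closed span of $\{y-\pi(k)y:y\in Y,\ k\in N\}$. That description immediately gives the following properties.
\begin{itemize}
\item[(E1)] $\pi(g)E_N\pi(g)^{-1}=E_{gNg^{-1}}$, and $E_N\pi(k)=\pi(k)E_N=E_N$ for $k\in N$.
\item[(E2)] If $M\le N$, then $E_ME_N=E_NE_M=E_N$.
\item[(E3)] If $M$ and $N$ commute elementwise, then $E_ME_N=E_NE_M=E_{MN}$.
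\item[(E4)] If $N_n$ increases to $N$, then $E_{N_n}\to E_N$ strongly.
\end{itemize}

\section{Two uniform convexity lemmas}

\begin{lemma}\label{lem:proj}
For $\eta\in(0,1]$ there is $\delta(\eta)>0$, depending only on $\eta$ and $X$, with the following property. If $E$ is a projection of norm at most $1$ on $Y$ or on $Y^*$, and $\|y\|\le1$, then
$$\|y-Ey\|\ge\eta\implies\|Ey\|\le\|y\|-\delta(\eta).$$
In particular, suppose that $\|y_0\|\le1$ and that each $y_r$ is the image of $y_{r-1}$ under such a projection. Then $\|y_{r-1}-y_r\|\ge\eta$ for at most $1/\delta(\eta)$ values of $r$.
\end{lemma}

\begin{proof}
Let $\delta_0$ be a common lower bound for the two moduli of convexity. We have $\|y\|\ge\eta/2$ and $Ey=E\left(\frac{y+Ey}2\right)$. Hence $\|Ey\|\le\left\|\frac{y+Ey}2\right\|\le(1-\delta_0(\eta))\|y\|$, and we can take $\delta(\eta)=\eta\delta_0(\eta)/2$.
\end{proof}

A cocycle $\beta$ is \emph{sublinear} if $\|\beta(g)\|=o(|g|)$ as $|g|\to\infty$. By subadditivity,
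$$\lambda(\beta)=\lim_{n\to\infty}\frac1n\max_{B_n}\|\beta\|=\inf_n\frac1n\max_{B_n}\|\beta\|$$
exists, and it vanishes exactly when $\beta$ is sublinear. The next lemma produces long elements whose direction, as seen from either endpoint, is close to a fixed finite set.

\begin{lemma}\label{lem:straight}
Let $\beta$ be a cocycle for an isometric representation $\sigma$ of $G$ on a uniformly convex space, and suppose that $\lambda=\lambda(\beta)>0$. For every $\e>0$ there is $\ell\in\mathbb N$ such that, for arbitrarily large $T$, some $x\in B_T$ and $g,g'\in B_\ell$ satisfy
$$\frac{\|\beta(x)\|}T\ge\lambda-\e,\qquad\left\|\frac{\beta(x)}T-\frac{\beta(g)}\ell\right\|\le\e,\qquad\left\|\frac{\beta(x^{-1})}T-\frac{\beta(g')}\ell\right\|\le\e .$$
\end{lemma}

\begin{proof}
By uniform convexity there is $\tau\in(0,\e/2)$ such that, for every functional $\varphi$ of norm $1$, the slice
$$\{u:\ \|u\|\le\lambda+\tau,\ \varphi(u)\ge\lambda-2\tau\}$$
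has diameter at most $\e$. Choose $\ell$ with $\max_{B_\ell}\|\beta\|\le(\lambda+\tau)\ell$.

For any $n$ there are $g_1,\ldots,g_{3n}\in B_\ell$ with $\|\beta(g_1\cdots g_{3n})\|\ge3n\ell\lambda$. Put $u_k=\sigma(g_1\cdots g_{k-1})\beta(g_k)/\ell$, and let $\varphi$ be a norming functional of $\sum_ku_k$. The numbers $a_k=\lambda+\tau-\varphi(u_k)$ are nonnegative and have sum at most $3n\tau$. So there are $i\le n$ and $j>2n$ with $a_i,a_j\le3\tau$, and the mean of $a_i,\ldots,a_j$ is also at most $3\tau$. Thus $u_i$, $u_j$ and the mean $\bar u$ of $u_i,\ldots,u_j$ all lie in the slice.

Take $x=g_i\cdots g_j$, $T=(j-i+1)\ell$, $g=g_i$ and $g'=g_j^{-1}$. The isometry $\sigma(g_1\cdots g_{i-1})$ maps $\beta(x)/T$ to $\bar u$ and $\beta(g)/\ell$ to $u_i$. The isometry $-\sigma(g_1\cdots g_j)$ maps $\beta(x^{-1})/T$ to $\bar u$ and $\beta(g')/\ell$ to $u_j$.
\end{proof}

\section{Sublinear growth of cocycles with commuting subgroups}

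Let $G$ act on a probability space $(\Omega,\P)$, preserving $\P$. For $\omega\in\Omega$ let $M_\omega$ and $M'_\omega$ be subgroups of $G$ that commute elementwise. Assume that
$$M_{g\omega}=gM_\omega g^{-1},\qquad M'_{g\omega}=gM'_\omega g^{-1},$$
and that the sets $\{\omega:k\in M_\omega\}$ and $\{\omega:k\in M'_\omega\}$ are measurable for all $k\in G$. Define
$$Q_\omega=(1-E_{M_\omega})(1-E_{M'_\omega}).$$
Then $\|Q_\omega\|\le4$ and $\pi(g)Q_\omega\pi(g)^{-1}=Q_{g\omega}$. The map $\omega\mapsto Q_\omega y$ is measurable, by (E4) applied to the subgroups generated by $M_\omega\cap B_n$ and by $M'_\omega\cap B_n$.

\begin{proposition}\label{prop:sub}
We have $\left(\int\|Q_\omega b(g)\|^2\,d\P(\omega)\right)^{1/2}=o(|g|)$. In particular, if $M,M'$ are normal subgroups that commute elementwise, then $(1-E_M)(1-E_{M'})b$ is sublinear.
\end{proposition}

\begin{proof}
The space $L_2(\Omega,Y)$ is uniformly convex, and $G$ acts on it isometrically by $\sigma(g)\psi(\omega)=\pi(g)\psi(g^{-1}\omega)$. The formula $\beta(g)(\omega)=Q_\omega b(g)$ defines a cocycle for $\sigma$. Suppose that $\lambda=\lambda(\beta)>0$. Put $\e=\lambda/9$ and let $\ell$ be given by Lemma~\ref{lem:straight}.

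For a finitely supported probability measure $\mu$ write $\pi(\mu)=\sum_k\mu(k)\pi(k)$. Let $\Omega_\rho$ be the set of $\omega$ for which there are probability measures $\mu$ on $M_\omega\cap B_\rho$ and $\mu'$ on $M'_\omega\cap B_\rho$ with
\begin{equation}\label{eq:kill}
\forall g\in B_\ell,\qquad\|\pi(\mu)Q_\omega b(g)\|<\e\ell\quad\text{and}\quad\|\pi(\mu')Q_\omega b(g)\|<\e\ell .
\end{equation}
This set is measurable, since rational measures suffice. As $E_{M_\omega}Q_\omega=E_{M'_\omega}Q_\omega=0$, the sets $\Omega_\rho$ increase to $\Omega$. Fix $\rho$ with $4\sqrt{2\P(\Omega\setminus\Omega_\rho)}\le\e$. Now take $T,x,g,g'$ as in Lemma~\ref{lem:straight}.

Fix $\omega\in\Omega_\rho\cap x\Omega_\rho$, and write $Q=Q_\omega$ and $w=Qb(x)$. Let $\mu$ be the first measure in~\eqref{eq:kill} for the point $\omega$. Let $\mu'$ be the second measure in~\eqref{eq:kill} for the point $x^{-1}\omega$. Then $\nu=x\mu'x^{-1}$ is supported on $M'_\omega$.

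The operator $Q$ commutes with $\pi(M_\omega M'_\omega)$. So $k\cdot y=\pi(k)y+Qb(k)$ is an isometric action of $M_\omega M'_\omega$ on $Y$. The affine maps
$$\alpha(y)=\sum_k\mu(k)\,k\cdot y,\qquad\alpha'(y)=\sum_k\nu(k)\,k\cdot y$$
are therefore $1$-Lipschitz and commute. Clearly $\|\alpha(0)\|\le4\rho$. If $k=xk'x^{-1}$ lies in the support of $\nu$, then
$$k\cdot w=Qb(kx)=Qb(xk')=w+Q\pi(x)b(k'),$$
so $\|\alpha'(w)-w\|\le4\rho$. The linear parts of $\alpha$ and $\alpha'$ are $\pi(\mu)$ and $\pi(\nu)$, whence
$$\|\alpha(w)\|\le4\rho+\|\pi(\mu)w\|,\qquad\|w-\alpha'(0)\|\le4\rho+\|\pi(\nu)w\|.$$
Using $\alpha'\alpha=\alpha\alpha'$, we obtain
\begin{align}
\|w\|&\le\|w-\alpha'(0)\|+\|\alpha'(0)-\alpha'\alpha(w)\|+\|\alpha\alpha'(w)-\alpha(w)\|+\|\alpha(w)\|\nonumber\\
&\le2\|\pi(\mu)w\|+\|\pi(\nu)w\|+16\rho .\label{eq:square}
\end{align}

Put $\theta=\beta(x)/T-\beta(g)/\ell$ and $\theta'=\beta(x^{-1})/T-\beta(g')/\ell$. Both have norm at most $\e$ in $L_2(\Omega,Y)$. Since $\pi(x)^{-1}w=-Q_{x^{-1}\omega}b(x^{-1})$, we have $\|\pi(\nu)w\|=\|\pi(\mu')Q_{x^{-1}\omega}b(x^{-1})\|$. So~\eqref{eq:kill} and~\eqref{eq:square} give
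$$\frac{\|\beta(x)(\omega)\|}T\le2\|\theta(\omega)\|+\|\theta'(x^{-1}\omega)\|+3\e+\frac{16\rho}T\qquad(\omega\in\Omega_\rho\cap x\Omega_\rho).$$
For all other $\omega$ the left-hand side is at most $4$. Taking $L_2$ norms yields $\lambda-\e\le7\e+16\rho/T$. This is false for large $T$, because $\rho$ does not depend on $T$.
\end{proof}

\section{Estimates for commuting families}\label{sec:families}

Let $\mathcal F$ be as in Theorem~\ref{thm:main}, and let $\{N_i\}_{i\in I}$ be its members with $[N_i,N_i]\not\le\Delta(G)$. The group $G$ acts on $I$ by conjugation. The set $I$ is countable, because each $N_i$ contains a noncommuting pair and no such pair lies in two members.

For $A\subseteq I$ let $N_A$ be the group generated by $\{N_i\}_{i\in A}$. Write $E_A=E_{N_A}$ and
$$P_A=(1-E_A)E_{I\setminus A}=E_{I\setminus A}-E_I ,$$
and abbreviate $\{i\}$ to $i$. By (E1) and (E3),
$$E_AE_{A'}=E_{A\cup A'},\qquad\|P_A\|\le2,\qquad\pi(g)P_A\pi(g)^{-1}=P_{gA}.$$

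\begin{lemma}\label{lem:local}
For $k\in[N_i,N_i]$ we have $\|b(k)-P_ib(k)\|=o(|k|)$ as $|k|\to\infty$, uniformly in $i\in I$.
\end{lemma}

\begin{proof}
The restriction of $E_ib$ to $N_i$ is a homomorphism into $(Y,+)$, so $E_ib(k)=0$. Therefore
$$b(k)-P_ib(k)=(1-E_i)(1-E_{I\setminus i})b(k).$$
Let $\omega$ be a random subset of $I$ that contains each index independently with probability $1/2$. Apply Proposition~\ref{prop:sub} with $M_\omega=N_\omega$ and $M'_\omega=N_{I\setminus\omega}$, so that $Q_\omega=(1-E_\omega)(1-E_{I\setminus\omega})$.

If $i\in\omega$, put $\omega'=\{i\}\cup(I\setminus\omega)$. The set $I\setminus i$ is the disjoint union of $I\setminus\omega$ and $I\setminus\omega'$, and $(1-E_i)E_\omega=(1-E_i)E_{\omega'}=0$. Hence
$$(1-E_i)(1-E_{I\setminus i})=(1-E_i)\left(Q_\omega+E_{I\setminus\omega}Q_{\omega'}\right).$$
Conditioned on the event $i\in\omega$, the sets $\omega$ and $\omega'$ have the same law. Averaging over this event gives
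$$\|b(k)-P_ib(k)\|\le8\int\|Q_\omega b(k)\|\,d\P(\omega).$$
The right-hand side is $o(|k|)$, with a rate that does not involve $i$.
\end{proof}

\begin{lemma}\label{lem:elements}
If $|I|\ge m$, then for every large enough $L$ there are a set $A\subseteq I$ with $|A|=m$ and elements $k_i\in[N_i,N_i]$, $i\in A$, with $L\le|k_i|\le2L$.
\end{lemma}

\begin{proof}
Choose finitely many orbits in $I$ that together contain at least $m$ indices. For each such orbit $O$, fix $i\in O$ and an element of $[N_i,N_i]$ with infinite conjugacy class. Conjugation by a generator changes length by at most $2$. So for large $L$ some conjugate of this element has length within $2$ of $3L/2$, and it lies in $[N_j,N_j]$ for some $j\in O$. The set $B_mj$ contains at least $\min\{m,|O|\}$ indices. The corresponding conjugates have length within $2m+2$ of $3L/2$.
\end{proof}

The next lemma is where the lower bound in~\eqref{eq:b} is used.

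\begin{lemma}\label{lem:mass}
For every integer $q\ge0$ there is $m(q)\in\mathbb N$, depending only on $q$, $D$ and $X$, with the following property. If $|I|\ge m(q)$ and $U\subseteq I$ has at most $q$ elements, then there are $A'\subseteq I\setminus U$ and $s\in S$ with
$$|A'|\le m(q)\qquad\text{and}\qquad\|P_{A'}b(s)\|\ge\frac1{8D}.$$
\end{lemma}

\begin{proof}
Set
$$\eta=\frac1{8D(q+1)},\qquad t=2+\frac6{\delta(\eta)},\qquad m=m(q)=\left\lfloor\frac1{\delta(1/(2Dt))}\right\rfloor+1 .$$
Take $A$ and $(k_i)_{i\in A}$ from Lemma~\ref{lem:elements}. By Lemma~\ref{lem:local} we can take $L$ so large that the vectors $z_i=P_ib(k_i)$ satisfy $\|b(k_i)-z_i\|\le L/(4Dm)$. Then
\begin{equation}\label{eq:zi}
L/(2D)\le\|z_i\|\le3L .
\end{equation}
Put $z=\sum_{i\in A}z_i$ and $g=\prod_{i\in A}k_i$. The vector $z_i$ is fixed by $N_j$ for $j\ne i$, and $E_iz_i=0$. Consequently $P_Az=z$, and $E_Jz=\sum_{i\in A\setminus J}z_i$ for every $J\subseteq I$. The cocycle identity also gives
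\begin{equation}\label{eq:bz}
\|b(g)-z\|\le\sum_{i\in A}\|b(k_i)-z_i\|\le L/(4D).
\end{equation}

We claim that $\|z\|\ge tL$. If not, apply the projections $E_i$, $i\in A$, one after another to $z/(tL)$. By~\eqref{eq:zi}, each of the $m$ steps changes the vector by at least $1/(2Dt)$. This contradicts Lemma~\ref{lem:proj} and the choice of $m$.

Next we find a functional that almost norms $z$ and depends little on any single index. Choose $\xi_0\in Y^*$ with $\|\xi_0\|=1$ and $\xi_0(z)=\|z\|$. Starting from $J=\emptyset$, add an index $i$ to $J$ whenever $\|\xi_0E_J(1-E_i)\|\ge\eta$. By Lemma~\ref{lem:proj} in $Y^*$, this stops with $|J|\le1/\delta(\eta)$. The functional $\xi=\xi_0E_J$ then satisfies
\begin{equation}\label{eq:flat}
\|\xi\|\le1,\qquad\sup_{i\in I}\|\xi(1-E_i)\|\le\eta,\qquad\xi(z)\ge\|z\|-\frac{3L}{\delta(\eta)}.
\end{equation}
By~\eqref{eq:b}, \eqref{eq:bz}, \eqref{eq:flat} and the claim,
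$$\xi(P_Ab(g))\ge\|z\|-\frac{3L}{\delta(\eta)}-L\ge\frac{\|z\|}2,\qquad|g|\le D\|b(g)\|\le2D\|z\|.$$
Expanding along a shortest word expresses $b(g)$ as a sum of $|g|$ vectors of the form $\pi(x)b(s)$, with $x\in G$ and $s\in S$. One of them satisfies
$$\xi\big(P_A\pi(x)b(s)\big)\ge\frac1{4D}.$$

Now $P_A-P_{A\setminus xU}=(1-E_{xU})E_{I\setminus A}$. Telescoping over the elements of $xU$ and using~\eqref{eq:flat} gives $\|\xi(1-E_{xU})\|\le q\eta\le1/(8D)$. Thus $\|P_{A\setminus xU}\,\pi(x)b(s)\|\ge1/(8D)$, and the set $A'=x^{-1}A\setminus U$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the second assertion, in the notation of Section~\ref{sec:families}. Define
$$q_0=0,\qquad q_{r+1}=q_r+m(q_r),\qquad r_0=\left\lfloor\frac{|S|}{\delta(1/(8D))}\right\rfloor+1,\qquad n_0=q_{r_0}.$$
Suppose that $|I|>n_0$. Repeated use of Lemma~\ref{lem:mass} gives disjoint sets $A_1,\ldots,A_{r_0}\subseteq I$ and generators $s_1,\ldots,s_{r_0}$ with $\|P_{A_r}b(s_r)\|\ge1/(8D)$.

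Fix $s\in S$. Put $y_0=b(s)$ and $y_r=E_{A_r}y_{r-1}$. Since the sets $A_r$ are disjoint,
$$E_{I\setminus A_r}(y_{r-1}-y_r)=P_{A_r}b(s).$$
So $\|y_{r-1}-y_r\|\ge1/(8D)$ whenever $s_r=s$. By Lemma~\ref{lem:proj} this happens for at most $1/\delta(1/(8D))$ values of $r$. Summing over $s\in S$ contradicts the definition of $r_0$.

We turn to the first assertion and write $\Delta=\Delta(G)$. If $N$ is a normal subgroup, then $E_N$ commutes with $\pi(G)$. Applying $E_N$ to the identity $b(gkg^{-1})=\pi(g)b(k)+(1-\pi(gkg^{-1}))b(g)$ gives
\begin{equation}\label{eq:conj}
E_Nb(gkg^{-1})=\pi(g)E_Nb(k)\qquad(k\in N,\ g\in G).
\end{equation}
Suppose that $N$ is also abelian. Proposition~\ref{prop:sub} with $M=M'=N$ shows that $(1-E_N)b$ is sublinear. By~\eqref{eq:conj}, $\|E_Nb\|$ is constant on the conjugacy class of each $k\in N$. In view of~\eqref{eq:b} that class is bounded, so $N\le\Delta$.

It remains to show that $\Delta$ is finitely generated. Let $G_1\ge G_2\ge\cdots$ be normal subgroups of finite index such that every finite-index subgroup contains one of them. Put $\Pi_n=E_{G_n}$. For $n\le n'$ we have $\Pi_n\Pi_{n'}=\Pi_n$, so $\|\Pi_ny\|$ is nondecreasing in $n$. By Lemma~\ref{lem:proj} the sequence $(\Pi_ny)$ is Cauchy. Let $\Pi$ be the strong limit of $\Pi_n$.

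The centralizers $C_n=C_G(G_n)$ are normal and increase to $\Delta$. By Proposition~\ref{prop:sub}, each cocycle $(1-E_{C_n})(1-\Pi_n)b$ is sublinear. Every cocycle $\beta$ satisfies $\|\beta(g)\|\le|g|\max_S\|\beta\|$, so a pointwise limit of sublinear cocycles is sublinear. Hence $(1-E_\Delta)(1-\Pi)b$ is sublinear.

For $k\in\Delta$, equation~\eqref{eq:conj} shows that $E_\Delta b(k)$ is fixed by the centralizer of $k$, which has finite index. Therefore $(1-\Pi)E_\Delta b(k)=0$, and so
$$\|(1-\Pi)b(k)\|=o(|k|)\qquad(k\in\Delta).$$
Choose $n$ with $\max_{s\in S}\|(\Pi-\Pi_n)b(s)\|\le1/(4D)$. Then $\|\Pi_nb(k)\|\ge|k|/(2D)$ for all but finitely many $k\in\Delta$.

The cocycle $\Pi_nb$ takes its values in the span of the finite set $\{\pi(g)\Pi_nb(s):g\in G,\ s\in S\}$, and it is a homomorphism on $G_n$. Thus $\Delta\cap G_n$ maps with finite kernel onto a discrete subgroup of a finite-dimensional space. It follows that $\Delta$ is finitely generated. Its center is the intersection of the centralizers of its generators, and so has finite index.\qed

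\section{Deduction of Theorem~\ref{thm:classes} from Theorem~\ref{thm:main}}

Suppose that $G$ embeds into a superreflexive space. Every subgroup of $\Delta(G)$ is finitely generated, by the first assertion of Theorem~\ref{thm:main}. This excludes case~3.

Let $G$ be weakly branch. Each $\rist(u)$ is infinite, since it contains direct products of arbitrarily many nontrivial groups. If $g$ moves the vertex $u$, then $g\rist(u)g^{-1}=\rist(gu)$ meets $\rist(u)$ trivially. So no nontrivial element of $\rist(u)$ commutes with $g$. This shows that $\Delta(G)=\{e\}$. It also shows that $\rist(v)$ is nonabelian, because a nontrivial element of $\rist(v)$ moves some descendant $u$ of $v$. The groups $\rist(v)$ with $v$ on level $n$ are distinct, commute pairwise and are permuted by conjugation. There are at least $2^n$ of them, which contradicts Theorem~\ref{thm:main} for large $n$.

Let $G=F\wr_\Sigma H$. If $F$ is abelian we are in case~3. Otherwise apply Theorem~\ref{thm:main} to the coordinate copies of $F$. It shows that $\Delta(G)$ contains an infinite direct sum of copies of $[F,F]\ne\{e\}$, and such a sum is not finitely generated.\qed

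\begin{proof}[Proof of Corollary~\ref{cor:ji}]
By~\cite[Thm.~3]{Gri}, a finitely generated just-infinite group either is branch, or has a finite-index subgroup $H^n$ with $H$ simple or hereditarily just-infinite. The first possibility is excluded by Theorem~\ref{thm:classes}. In the second, $H$ is finitely generated, undistorted and not virtually abelian.
\end{proof}

\section{Hilbert space embeddings}

In this section $Y$ is a Hilbert space. Let $(W_n)$ be a random walk on $G$ with a symmetric finitely supported step distribution. Put $\mathsf P=\E\pi(W_1)$, a self-adjoint contraction, and $v=\E b(W_1)$. Expanding $b(W_n)$ by the cocycle identity gives
\begin{equation}\label{eq:moment}
\E\|b(W_n)\|^2=n\,\E\|b(W_1)\|^2-2\sum_{j=0}^{n-2}\left\langle(1+\mathsf P+\cdots+\mathsf P^j)v,v\right\rangle .
\end{equation}
Each inner product is nonnegative. So we recover the bound of Naor and Peres~\cite{NP08}:
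\begin{equation}\label{eq:speed}
\E|W_n|^2\le D^2n\,\E|W_1|^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hilbert}}

We use the following known facts. For the definition of Markov convexity see~\cite{LNP}.
\begin{itemize}
\item[(a)] Hilbert space is Markov $2$-convex~\cite{LNP}. This property passes, with control of the constant, to bi-Lipschitz subsets, to Lipschitz quotients~\cite{MN} and to asymptotic cones.
\item[(b)] The cotype $2$ constant of a normed space is bounded in terms of its Markov $2$-convexity constant~\cite{MN}.
\item[(c)] No Carnot group of step two is Markov $2$-convex~\cite{Li,Gar}.
\item[(d)] For every finite group $H\le U(d)$ there is a probability measure $\mu$ on the unit sphere of $\mathbb C^d$ such that
$$\int\max_{h\in H}|\langle hu,w\rangle|^2\,d\mu(w)\le\frac{\|u\|^2}{1+c\log d}\qquad(u\in\mathbb C^d),$$
where $c>0$ is universal~\cite{Gre}.
\end{itemize}

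Let $\bar G$ be a virtually nilpotent quotient of $G$, with the quotient word metric. Its asymptotic cone is a Carnot group~\cite{Pan}. By (a), this cone is Markov $2$-convex with a constant depending only on $D$. A nonabelian Carnot group has a step-two Carnot group as a Lipschitz quotient, so by (c) the cone is abelian. Thus $\bar G$ has a normal subgroup $Z\cong\Z^d$ of finite index. The cone is $V=Z\otimes\R$ with the stable norm $\|z\|=\lim_n|z^n|/n$. By (b), the cotype $2$ constant of $V$ is bounded in terms of $D$.

Given $z_1,\ldots,z_r\in Z$, lift them to elements $g_1,\ldots,g_r\in G$ of the same lengths. Apply~\eqref{eq:speed} to the walk whose steps are uniform on $g_1^{\pm1},\ldots,g_r^{\pm1}$. The central limit theorem in $V$ gives
$$\E\Big\|\sum_i\gamma_iz_i\Big\|^2\le D^2\sum_i|z_i|^2,$$
where the $\gamma_i$ are independent standard Gaussians. Replacing the $z_i$ by high powers shows that $V$ has Gaussian type $2$ constant at most $D$. By Kwapie\'n's theorem~\cite{Kwa} there is a Euclidean norm with
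$$\|u\|/C_D\le\|u\|_2\le\|u\|\qquad(u\in V),$$
where $C_D$ depends only on $D$. The finite group $H=\bar G/Z$ acts on $V$ by conjugation and preserves the stable norm. By averaging we may assume that it preserves $\|\cdot\|_2$.

Since $H$ is finite, the inclusion $Z\to V$ extends to a cocycle $\kappa:\bar G\to V$, which we also view as a cocycle on $G$. Let $(W_n)$ be the simple random walk on $G$. The $H$-invariant component of $\kappa$ is a homomorphism, so $\E\kappa(W_1)$ is orthogonal to the invariant vectors. After adding a coboundary, which vanishes on $Z$, we may therefore assume that $\E\kappa(W_1)=0$. The identity~\eqref{eq:moment} for $\kappa$ then reads $\E\|\kappa(W_n)\|_2^2=n\,\E\|\kappa(W_1)\|_2^2$. Since $\|\kappa(g)\|_2\le|g|+O(1)$, letting $n\to\infty$ in~\eqref{eq:speed} gives
\begin{equation}\label{eq:energy}
\sum_{s\in S}\|\kappa(s)\|_2^2\le D^2|S|.
\end{equation}

For $z\in Z$, the vector $nz=\kappa(z^n)$ is a sum of $|z^n|$ vectors of the form $h\kappa(s)$ with $h\in H$ and $s\in S$. So the unit ball of the stable norm lies in the absolutely convex hull of these vectors. Hence $\max_{h,s}|\langle h\kappa(s),w\rangle|\ge\|w\|_2/C_D$ for all $w\in V$. For $w$ in the complexification of $V$ the same holds with $\sqrt2\,C_D$ in place of $C_D$. Square this inequality and integrate it against the measure in (d). By~\eqref{eq:energy} we obtain
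$$1+c\log d\le2C_D^2D^2|S|,$$
which proves the first assertion.

Now let $G$ be left-orderable. It has subexponential growth by Lemma~\ref{lem:growth}. So every nontrivial finitely generated subgroup of $G$ maps onto $\Z$, by Witte Morris's theorem on amenable left-orderable groups~\cite{Mor}. Choose a virtually abelian quotient $G/N$ of maximal rank. In a finitely generated group of subexponential growth, a normal subgroup with virtually solvable quotient is finitely generated~\cite{Ros}. Thus $N$ is finitely generated.

Suppose that $N\ne\{e\}$, and let $N/N_1$ be the torsion-free abelianization of $N$, which is infinite. Then $G/N_1$ is virtually polycyclic, and its Hirsch length exceeds that of $G/N$. Having subexponential growth, it is virtually nilpotent~\cite{Wol}, and so it is virtually abelian by the first assertion. This contradicts maximality. Hence $N=\{e\}$.\qed

\subsection{Proof of Proposition~\ref{prop:nek}}

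Actions on Schreier graphs are written on the right. By (N1), each $\Lambda_i$ is a Schreier graph of $G$. Fix a word $w$. A \emph{traverse} of a directed segment $J$ is an occurrence of a subword of $w$ that leads from the first vertex of $J$ to the last and stays in the interior of $J$ in between. Let $\tau(J)$ be the number of traverses. A walk that follows $w$ is determined by its position at any one time. Therefore $\tau(J')\le\tau(J)$ whenever $J\subseteq J'$ and the directions agree.

Let $J_n=[0,n]\subseteq\Gamma$, directed towards $0$, and let $J_n^i\subseteq\Lambda_i$ be its double. There are at most $\tau(J_n)$ subwords that lead from $n$ to $n$, stay below $n$ in between, and visit $0$. The traverses of $J_n^i$, in either direction, are those of these subwords that use loops at $0$ with labels in $S_i$ an odd number of times. By (N2),
$$\min_i\tau(J_n^i)\le(1-1/k)\,\tau(J_n).$$
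By (N1), some $J_{n'}$ contains copies of all the $J_n^i$, so $\tau(J_{n'})\le(1-1/k)\tau(J_n)$. Iterating, for every $\e>0$ we find $n$ such that $\tau(J_n)\le\e|w|$ for all words $w$.

Let $H$ be one of the two halves of $\Lambda_1$. A vertex of $H$ that lies beyond $J_n$ and is carried out of $H$ by $w$ produces a traverse of $J_n$, and different vertices produce different traverses. Hence
\begin{equation}\label{eq:flux}
|Hg\setminus H|\le n+1+\e|g|\qquad(g\in G).
\end{equation}

Let $(W_t)$ be the lazy simple random walk on $G$, and let $\mathsf M$ be its Markov operator on $\Lambda_1$. Put $\phi_t=\mathsf M^t\mathbf 1_H$ and $m_t=\E|HW_t\setminus H|$. The function $u=(1-\mathsf M)\mathbf 1_H$ is finitely supported. The numbers $a_r=\langle u,\phi_r\rangle$ satisfy $a_r-a_{r+1}=\langle u,\mathsf M^ru\rangle\ge0$, and $a_{2t}$ is the Dirichlet energy of $\phi_t$. Moreover $m_t=\sum_{r<t}a_r$. Consequently
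$$m_{2t}\ge2t\,a_{2t}\qquad\text{and}\qquad\|\phi_t-\mathbf 1_H\|_1=2m_t\le2m_{2t}.$$
By the second inequality, within distance $8m_{2t}+1$ of the two origins there are a vertex where $\phi_t\ge3/4$ and a vertex where $\phi_t\le1/4$. The Cauchy--Schwarz inequality then gives $a_{2t}\ge c_S/(m_{2t}+1)$, for some $c_S>0$ depending only on $|S|$. Thus $m_{2t}(m_{2t}+1)\ge2c_St$.

If $G$ embedded into Hilbert space, \eqref{eq:speed} and~\eqref{eq:flux} would give $m_{2t}\le n+1+\e D\sqrt{2t}$. For small $\e$ and large $t$ this is a contradiction.\qed

\end{document}
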